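\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\ball}{\mathcal B}
\newcommand{\tr}{\mathsf t}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[The mass spectrum of planar Brownian motion]{The most visited sites of planar Brownian motion\\ and the mass spectrum of its level sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a planar Brownian motion $(B_t\colon t\ge0)$, let $m(x)$ be the Hausdorff measure of $\{t\ge 0\colon B_t=x\}$ in the gauge $1/\log(1/s)$. We show that almost surely $m$ attains its supremum $m_*$ and, simultaneously for all $b\in[0,m_*]$, the set $\{x\colon m(x)=b\}$ is uncountable and has Hausdorff dimension $2(1-b/m_*)$. The constant $m_*$ is given by a variational problem for linear Brownian motion and lies between $0.11$ and $1.89$. This sharpens the theorems of Cammarota and M\"orters (2012) and answers three questions of Zhao and Zhao (2026).
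\end{abstract}

\maketitle

{\footnotesize\noindent{\bf MSC classification (2020):} 60J65, 28A78.}

\section{Introduction and statement of main results}

Dvoretzky, Erd\H{o}s and Kakutani (1958) discovered that a planar Brownian motion $(B_t\colon t\ge0)$ visits some points uncountably often. All its level sets $\{t\ge0\colon B_t=x\}$ nevertheless have Hausdorff dimension zero. Problem~5 of Taylor (1986) asks for which gauge functions $\psi$ their Hausdorff measures $\mathcal H^\psi$ vanish simultaneously.

Cammarota and M\"orters (2012) proved that they do if $\psi(s)\log(1/s)\to0$. Using the measures of Bass, Burdzy and Khoshnevisan (1994), they also proved that they do not if $\psi(s)=\log\log\log(1/s)/\log(1/s)$. The gap was recently closed by Zhao and Zhao (2026), who showed that $\liminf_{s\downarrow0}\psi(s)\log(1/s)=0$ is necessary and sufficient. The critical gauge is therefore $\phi(s)=1/\log(1/s)$, and the visits to a point $x$ are naturally counted by its \emph{mass}
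$$m(x,I)=\mathcal H^\phi\big(\{t\in I\colon B_t=x\}\big),\qquad m(x)=m(x,[0,\infty)).$$
Here and below $I$ is a nondegenerate subinterval of $[0,\infty)$.

Zhao and Zhao also proved that $m_B=\sup_x m(x,I)$ is a positive and finite constant, and that $D(b)=\dim\{x\colon m(x,I)>b\}$ is deterministic, decreasing and bi-Lipschitz on $[0,m_B]$. For each fixed $b\in(0,m_B)$ they showed that the points of mass exactly $b$ almost surely form a set of dimension $D(b)$. After their Theorem~1.5 on exact masses they write:
\begin{quote}
A common event for all $m\in(0,m_B)$ has not been established. The exact value of $m_B$, the form of $D$, and whether $m_B$ is attained remain open.
\end{quote}
In this paper we show that $D$ is linear, that $m_B$ is attained, and that a common event exists. We also express $m_B$ through a one-dimensional variational problem, which we do not solve in closed form. The proofs do not use the results quoted above.

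To state the variational problem, let $P$ be the law of a linear Brownian motion $\omega$ started at $1$ and stopped on hitting $\frac12$, and let $E$ be its expectation. The path $\omega$ plays the role of $\log(1/|B-x|)$. Its \emph{itinerary} on a finite set of levels is the list of its visits to these levels, with immediate repetitions deleted. Let $\F_N$ be the $\sigma$-field generated by the itineraries on finite subsets of $[\frac12,N]$. The \emph{cost} of a probability density $f$ with respect to $P$ is
$$\Psi_f(N)=\log\big\|E[f\mid\F_N]\big\|_\infty,\qquad N>0.$$
It is nondecreasing and vanishes for $N\le\frac12$. A measure $\mu$ on the lifetime of $\omega$ is \emph{admissible} if
\begin{equation}\label{adm}
\mu(J)\,\min_J\omega\le1
\end{equation}
for all compact time intervals $J$. Call $c>0$ \emph{feasible} if there is $C<\infty$ such that, for arbitrarily large $H$, some $\F_H$-measurable density $f$ has the following two properties:
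\begin{itemize}
\item $\Psi_f(N)\le cN+C$ for all $N>0$;
\item $fP$-almost every path has an admissible probability measure carried by $\{\omega\ge H\}$.
\end{itemize}
Let $\kappa$ be the infimum of the feasible numbers and put $m_*=1/\kappa$. Lemma~\ref{bounds} shows that
\begin{equation}\label{numbers}
0.11<\frac1{8\log3}\le m_*\le e\log2<1.89.
\end{equation}
Our main work goes into the following lower bound, which includes the endpoint $b=m_*$.

\begin{theorem}\label{lower}
Almost surely, for every $I$ and every $b\in[0,m_*]$, there is a nonzero finite nonatomic measure $\nu$ on $\R^2$ such that $m(x,I)\ge b$ for all $x$ in the support of $\nu$, and
$$\iint|x-y|^{-s}\,\nu(dx)\,\nu(dy)<\infty\qquad\text{whenever }0<s<2(1-b/m_*).$$
\end{theorem}

This is proved in Section~2. The matching upper bound is proved in Section~3.

\begin{theorem}\label{upper}
Almost surely, $m(x)\le m_*$ for all $x\in\R^2$, and
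$$\dim\{x\colon m(x)\ge b\}\le2(1-b/m_*)\qquad\text{for all }b\in[0,m_*].$$
\end{theorem}

By Theorem~\ref{upper}, the set $\{m>b\}$ is empty if $b=m_*$, and is a countable union of sets of dimension less than $2(1-b/m_*)$ if $b<m_*$. A measure of finite $s$-energy does not charge sets of dimension less than $s$. The measure in Theorem~\ref{lower} therefore satisfies $m(x,I)=m(x)=b$ for $\nu$-almost every $x$, and we obtain the whole spectrum.

\begin{theorem}\label{main}
Almost surely, for every $I$, we have $\max_x m(x,I)=m_*$. Moreover, simultaneously for all $b\in[0,m_*]$, the set $\{x\colon m(x,I)=b\}$ is uncountable and
$$\dim\{x\in\R^2\colon m(x,I)=b\}=2\Big(1-\frac b{m_*}\Big).$$
\end{theorem}

Several ingredients are borrowed. The decoupling of excursions between nested circles follows Dembo, Peres, Rosen and Zeitouni (2001). Matching cutsets and first moments against flows and second moments is the method of Lyons (1992) and Pemantle and Peres (1995) for percolation on trees. A\"id\'ekon, Hu and Shi (2020) built measures on multiple points from martingales of densities, and uniform convergence of martingales in a parameter is familiar from Biggins (1992). The main new step is to show that the rate $\kappa$ is achieved up to a sublinear error. We do this by passing from one nearly optimal density to a better one on a small portion of the mass at a time.

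\section{Proof of the lower bound}

We encode the visits to a point by a tree, and compare it with a tree built from linear Brownian motion. The letter $C$ denotes constants which may change from line to line.

\subsection{Crossing trees}
Let $h\ge1$ and $\frac12\le h'<h$. The \emph{$(h,h')$-crossings} of $\omega$ are the successive closed time intervals which begin when $\omega$ hits $h$ and end when it next hits $h'$. They are disjoint and cover $\{\omega\ge h\}$. Let $\G(h,h')$ be generated by the sequence of the remaining pieces of the path, each shifted to start at time zero. By the strong Markov property, given $\G(h,h')$ the paths on the crossings are independent Brownian motions started at $h$ and stopped at $h'$. The itinerary of a concatenation is determined by the itineraries of its pieces, so $\F_{h'}\subset\G(h,h')$.

Put $n_0=\frac12$ and $n_k=k^2$ for $k\ge1$, and call an $(n_k,n_{k-1})$-crossing a \emph{$k$-crossing}. There is one $1$-crossing, and each $(k+1)$-crossing lies in a unique $k$-crossing. The crossings thus form an ordered tree $T$, whose $k$th generation consists of the $k$-crossings. We write $Z_k$ for the size of this generation, which may be zero, and $T_k$ for the first $k$ generations. Note that $T_k$ is $\F_{n_k}$-measurable. Under $P$ the vertices reproduce independently, and a vertex of generation $k$ has $i$ children with probability $(1-p_k)p_k^i$, where
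$$p_k=\frac{n_k-n_{k-1}}{n_{k+1}-n_{k-1}}\in\big[\tfrac17,\tfrac12\big].$$
A finite or infinite tree is \emph{$L$-tame} if $Z_k\le Lk^4$ for each of its generations.

In the plane, put $r_k=e^{-n_k}$ and fix a large integer $k_0$. A \emph{chain} is a sequence $(x_k)_{k\ge0}$ with
$$x_k=0\ \text{ for }k\le k_0,\qquad |x_{k+1}-x_k|\le k^{-10}r_k\ \text{ for }k\ge k_0.$$
The open discs $D_k=\ball(x_k,r_k)$ satisfy $\overline D_{k+1}\subset D_k$, and the limit $x$ of the chain satisfies $|x-x_k|\le r_k/2$. Under $\prob$ we start $B$ at $(r_1,0)$ and stop it at the exit time $\tau$ from $D_0$. The $k$-crossings for the chain are the successive time intervals which begin when $B$ hits $\partial D_k$ and end when it next hits $\partial D_{k-1}$. They form a tree, again denoted by $T$, and $T_k$ depends on the chain only through $x_0,\dots,x_k$. Let $\mathcal E_k$ be generated by the sequence of time-shifted pieces of $B$ outside the $k$-crossings, including their endpoints.

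\begin{lemma}\label{compare}
If $k_0$ is large enough, the following hold uniformly over all chains.
\begin{itemize}
\item[(i)] For $k\ge k_0$ and any tree $\tr$ with $k+1$ generations, on the event $\{T_k=\tr_k\}\in\mathcal E_k$,
$$\prob(T_{k+1}=\tr\mid\mathcal E_k)=P(T_{k+1}=\tr\mid T_k=\tr_k)\,\exp\big\{O\big(k^{-10}(Z_k(\tr)+Z_{k+1}(\tr))\big)\big\}.$$
\item[(ii)] For every $L$ there is $C_L$ such that $C_L^{-1}\le\prob(T_k=\tr)/P(T_k=\tr)\le C_L$ for all $k$ and all $L$-tame trees $\tr$ with $k$ generations.
\item[(iii)] For all integers $k,z\ge1$, both $P(Z_k>z)$ and $\prob(Z_k>z)$ are at most $e^{-z/k}$.
\end{itemize}
\end{lemma}

\begin{proof}
The harmonic function $-\log|\cdot-x_{k+1}|$ equals $n_l+O(k^{-10})$ on $\partial D_l$ for $l=k-1,k,k+1$. So from any $y\in\partial D_k$ the motion hits $\partial D_{k+1}$ before $\partial D_{k-1}$ with probability $p_k+O(k^{-10})$. Let $\varpi$ be the exit distribution from $D_{k-1}$ seen from $x_k$. By Poisson's formula, the exit distribution seen from $y$ is $(1+O(r_k/r_{k-1}))\varpi=(1+O(k^{-10}))\varpi$.

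A path which hits $\partial D_{k+1}$ returns to $\partial D_k$ before it exits. Subtracting these paths, we see that a $k$-crossing started at $y$ has no child and ends in $dy'$ with probability $(1-p_k+O(k^{-10}))\varpi(dy')$. By the strong Markov property at the ends of the children, it has $i$ children and ends in $dy'$ with probability
$$(1-p_k)p_k^i\,\exp\{O((i+1)k^{-10})\}\,\varpi(dy').$$
Given $\mathcal E_k$, the paths on the $k$-crossings are independent Brownian motions conditioned on their endpoints. Dividing by the exit distribution and multiplying over the crossings gives (i).

Since $-\log|B|$ is a time-changed linear Brownian motion, $T_{k_0}$ has the same law under $\prob$ and $P$. For $L$-tame trees the errors in (i) are $O(Lk^{-6})$, which is summable. This gives (ii).

In (iii) we may assume $k\ge2$. From level $n_{k-1}$ the path $\omega$ hits $\frac12$ before $n_k$ with probability at least $(2k-1)/k^2\ge1/k$. In the plane, $-\log|\cdot-x_k|$ equals $n_k$ on $\partial D_k$, is at most $n_{k-1}+1$ on $\partial D_{k-1}$, and is positive on $\partial D_0$. The corresponding probability is thus at least $(2k-2)/k^2\ge1/k$. Now apply the strong Markov property at the ends of the $k$-crossings.
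\end{proof}

We regard each vertex $S$ as an ancestor of itself, and write $|S|$ for its generation. For $j\le k$ define
$$\Gamma_{j,k}(T)=\min_\Pi\sum_{S\in\Pi}\frac1{n_{|S|-1}},\qquad\Gamma(T)=\sup_j\,\inf_{k\ge j}\Gamma_{j,k}(T),$$
where $\Pi$ ranges over the sets of vertices in generations $j,\dots,k$ which contain an ancestor of each vertex of generation $k$. Clearly $\Gamma_{j,k}$ is nondecreasing in $j$ and nonincreasing in $k$.

\begin{lemma}\label{mass}
Almost surely, for every chain, its limit $x$ and its tree $T$ satisfy
$$m(x,[0,\tau])=\tfrac12\Gamma(T).$$
\end{lemma}

\begin{proof}
Almost surely, uniformly over intervals $J\subset[0,\tau]$,
\begin{equation}\label{modulus}
\log(1/|J|)\sim2\log(1/\diam B(J))\qquad\text{as }|J|\to0.
\end{equation}
One inequality follows from L\'evy's modulus of continuity. For the other, a Brownian path of duration $s$ has diameter less than $s^{1/2+\eps}$ with probability at most $C\exp(-s^{-2\eps}/C)$, and we apply the Borel--Cantelli lemma to dyadic intervals.

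A time $t$ satisfies $B_t=x$ if and only if it lies in a crossing of every generation. Hence every set $\Pi$ as above covers the level set. A $k$-crossing $S$ has $r_{k-1}/4\le\diam B(S)\le2r_{k-1}$. By \eqref{modulus} its length tends to zero as $k\to\infty$, and $\phi$ of its length is $(1+o(1))/(2n_{k-1})$. This proves $m(x,[0,\tau])\le\frac12\Gamma(T)$.

Conversely, the level set is compact, so it suffices to consider finite covers by short intervals $J$ which meet it. For such $J$ let $k$ be maximal with $\diam B(J)<r_k/2$. Then $B(J)\subset D_k$, so $J$ lies in a $k$-crossing, and $\phi(|J|)=(1+o(1))/(2n_{k-1})$. Let $\Pi$ be the set of crossings so obtained. An infinite ray of $T$ is a nested sequence of compact intervals. It therefore contains a visit to $x$ and passes through $\Pi$. By K\"onig's lemma, all vertices of a sufficiently late generation have an ancestor in $\Pi$. The smallest generation in $\Pi$ tends to infinity as the mesh of the cover tends to zero, and the reverse inequality follows.
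\end{proof}

\subsection{Construction of the measures}
Everything we need about linear Brownian motion is contained in the next proposition.

\begin{prop}\label{key}
There are nonnegative $(\F_N)$-martingales $(M^\theta_N)_{N\ge1}$ with mean one under $P$, indexed by $\theta\in[0,1]$, with the following properties.
\begin{itemize}
\item[(a)] For large $N$, uniformly in $\theta$,
$$\log\|M_N^\theta\|_\infty\le\min\big\{2\theta N+o(N),\ 2N-N/\log N\big\}.$$
\item[(b)] For each $N\ge1$, at most $N$ of the random variables $M_N^\theta$, $\theta\in[0,1]$, are distinct.
\item[(c)] If $0<\lambda<2\theta/\kappa$, there is a level $n$ such that, for each $N$, we can write $M_N^\theta=E[F\mid\F_N]$ for a density $F$ with this property: $FP$-almost every path has a measure of mass at least $\lambda$, carried by $\{\omega\ge N\}$, which satisfies \eqref{adm} whenever $\min_J\omega\ge n$.
\end{itemize}
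\end{prop}

We first deduce Theorem~\ref{lower}, and prove the proposition afterwards.

Let $f_k^\theta(\tr)=E[M^\theta_{n_k}\mid T_k=\tr]$. By (a) we have $f^\theta_k\le e^{Ck^2}$ for all $k$ and $\theta$. Fix an integer $L$ with $\sum_k e^{Ck^2-Lk^3}\le\frac12$, and let $g_k^\theta$ equal $f_k^\theta$ on $L$-tame trees and zero elsewhere. By Lemma~\ref{compare}(iii), $\frac12\le Eg_k^\theta\le1$ and
\begin{equation}\label{defect}
E[g^\theta_{k+1}\mid T_k]=g^\theta_k-d^\theta_k,\qquad\text{where }0\le d^\theta_k\le g^\theta_k\text{ and }Ed^\theta_k\le\|f^\theta_{k+1}\|_\infty\,e^{-k^3}.
\end{equation}

Next we choose a family of chains. Let $V_k=\{0\}$ for $k\le k_0$. For $k\ge k_0$ give each $v\in V_k$ exactly $\lfloor k^{-10}r_k/(6r_{k+1})\rfloor^2$ children in the plane, within distance $k^{-10}r_k$ of $v$ and at mutual distances at least $3r_{k+1}$. These children form $V_{k+1}$. Then
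\begin{equation}\label{size}
|V_k|=\exp\{2k^2-O(k\log k)\},
\end{equation}
and the closed discs $\overline D_v=\overline{\ball}(v,r_k)$, $v\in V_k$, are disjoint. The ancestors of $w\in V_k$ form the beginning of a chain, and so define a tree $T^w$ with $k$ generations. Put $X_w^\theta=g_k^\theta(T^w)$. By Lemma~\ref{compare}(ii),
\begin{equation}\label{first}
(2C_L)^{-1}\le\E X_w^\theta\le C_L.
\end{equation}
Define random measures, and for $k\ge j\ge k_0$ random vectors, by
$$\nu_k^\theta=\frac1{|V_k|}\sum_{w\in V_k}X_w^\theta\,\delta_w,\qquad W^\theta_{j,k}=\big(\nu_k^\theta(\overline D_v)\big)_{v\in V_j}.$$
We give these vectors the Euclidean norm. For $q\in(0,1]$ put
$$\eps_k(q)=\Big(\max_{\theta\le q}\|f^\theta_{k+1}\|_\infty\big/|V_{k-1}|\Big)^{1/2}.$$
By (a) and \eqref{size}, for large $k$,
\begin{equation}\label{small}
\eps_k(q)\le\min\big\{e^{-(1-q+o(1))k^2},\ e^{-k^2/(5\log k)}\big\}.
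\end{equation}

\begin{lemma}\label{L2}
For $q\in(0,1]$ and $k\ge j\ge k_0$,
\begin{align}
\Big\|\max_{\theta\le q}|W^\theta_{j,k+1}-W^\theta_{j,k}|\Big\|_2&\le Ck^{-2}\sum_{l\ge j}\eps_l(q)+Ck\,\eps_k(q),\label{increments}\\
\Big\|\sup_{l\ge j}\,\max_{\theta\le q}|W^\theta_{j,l}|\Big\|_2&\le C\sum_{l\ge j}l\,\eps_l(q).\label{supremum}
\end{align}
\end{lemma}

\begin{proof}
Fix $j$ and $\theta\le q$, and drop $j,\theta,q$ from the notation. Put $s_k=\|W_k\|_2$ and $\sigma_k=\|W_{k+1}-W_k\|_2$. For $w\in V_{k+1}$ with parent $w_-$, let $\Delta_w=X_w-X_{w_-}$, so that $|\Delta_w|\le\|f_{k+1}\|_\infty$. Then
$$\sigma_k^2=|V_{k+1}|^{-2}\sum_{w,w'}\E[\Delta_w\Delta_{w'}],$$
where the sum is over pairs in $V_{k+1}$ with the same ancestor in $V_j$. The pairs with the same ancestor in $V_{k-1}$ form a proportion $1/|V_{k-1}|$ of all pairs in $V_{k+1}$. By \eqref{first} they contribute at most $C\eps_k^2$.

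For any other pair, the disc $\overline D_{k-1}$ of the chain of $w$ meets none of the circles of the chain of $w'$. During the $k$-crossings for $w$ the path stays in this disc. Hence $\Delta_{w'}$ is measurable with respect to the $\sigma$-field $\mathcal E_k$ of the chain of $w$. By Lemma~\ref{compare}(i) and \eqref{defect},
$$\big|\E[\Delta_w\mid\mathcal E_k]\big|\le Ck^{-6}X_{w_-}+d_k(T^{w_-}).$$
Since $d_k$ vanishes outside the $L$-tame trees, Lemma~\ref{compare}(ii) and \eqref{defect} give
$$|\E[\Delta_w\Delta_{w'}]|\le Ck^{-6}\,\E\big[X_{w_-}(X_{w'}+X_{w'_-})\big]+C\|f_{k+1}\|_\infty^2\,e^{-k^3}.$$
The last term is at most $C\eps_k^2$. Summing over pairs, we obtain
$$\sigma_k^2\le Ck^{-6}\,\E\langle W_k,W_k+W_{k+1}\rangle+C\eps_k^2\le Ck^{-6}s_k(2s_k+\sigma_k)+C\eps_k^2,$$
and hence $\sigma_k\le Ck^{-3}s_k+C\eps_k$. Now $s_{k+1}\le s_k+\sigma_k$, and $s_j\le C\eps_j$ by \eqref{first}. As $\prod_k(1+Ck^{-3})<\infty$, it follows that $s_k\le C\sum_{l\ge j}\eps_l$. Therefore
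$$\sigma_k\le Ck^{-3}\sum_{l\ge j}\eps_l+C\eps_k.$$
By (b), the maximum in \eqref{increments} is over at most $(k+1)^2$ random variables. Bounding its square by the sum of their squares gives \eqref{increments}. In the same way $\|\max_{\theta\le q}|W_{j,j}^\theta|\|_2\le Cj\eps_j$, and summation gives \eqref{supremum}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
By \eqref{small} and \eqref{increments}, almost surely $\nu_k^\theta(\overline D_v)$ converges for all $v$ and $\theta$. So $\nu_k^\theta$ converges weakly to a finite measure $\nu^\theta$ carried by the limits of our chains. Apply \eqref{supremum} and the Borel--Cantelli lemma for every rational $q\in(0,1]$. We find that almost surely, for all $\theta$, as $j\to\infty$,
$$\sum_{v\in V_j}\nu^\theta(\overline D_v)^2\to0\qquad\text{and}\qquad\sum_{v\in V_j}\nu^\theta(\overline D_v)^2\le r_j^{2(1-\theta)-o(1)}.$$
In particular $\nu^\theta$ has no atoms. Two points whose last common ancestor is in $V_j$ are at distance at least $r_{j+1}=r_j^{1+o(1)}$. Hence $\nu^\theta$ has finite $s$-energy for $0<s<2(1-\theta)$.

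Let $x$ be in the support of $\nu^\theta$, and let $T$ be the tree of its chain $(x_k)$. Each $x_k$ has a descendant $w$ with $X_w^\theta>0$, so $f_k^\theta(T_k)>0$ by the martingale property. Take $0<\lambda<2\theta/\kappa$, a level $n$ as in (c), and $j$ with $n_{j-1}\ge n$. For each $k\ge j$, some path $\omega$ has the same first $k$ generations as $T$ and has a measure as in (c) with $N=n_k$. This measure is carried by the $k$-crossings, and gives each $l$-crossing with $l\ge j$ mass at most $1/n_{l-1}$. Thus $\Gamma_{j,k}(T)\ge\lambda$ for all $k\ge j$. Lemma~\ref{mass} now gives
$$m(x,[0,\tau])\ge\theta/\kappa=\theta m_*.$$

It remains to find nonzero measures. The total mass of $\nu_k^\theta$ is $W_{k_0,k}^\theta$. By \eqref{increments} we can fix $k$ such that
$$R=\sum_{l\ge k}\max_\theta|W^\theta_{k_0,l+1}-W^\theta_{k_0,l}|$$
has expectation less than $(2C_L)^{-1}$. By (b), the interval $[0,1]$ splits into finitely many classes, on each of which $W^\theta_{k_0,k}$ is a single random variable. For each class, the event $\{W^\theta_{k_0,k}>R\}$ has positive probability by \eqref{first}. On this event $\nu^\theta\ne0$ for all $\theta$ in the class. Choose $t_0$ so that each of these events still has positive probability when intersected with $\{\tau\le t_0\}$.

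Now take an unstopped Brownian motion and an interval $I$ with rational endpoints, and choose infinitely many disjoint compact subintervals of $I$. By translation and scaling, the paths on them become independent Brownian motions on $[0,t_0]$ started at $(r_1,0)$. Almost surely, each of our finitely many events occurs for at least one of them. Since $\phi(cs)\sim\phi(s)$ for every $c>0$, the measure $\mathcal H^\phi$ is invariant under affine changes of time. This proves the statement for $I$ and all $b=\theta m_*$. Every nondegenerate interval contains such an $I$.
\end{proof}

\subsection{Construction of the martingales}
We now prepare the proof of Proposition~\ref{key}. For $H\ge2$, an \emph{$H$-descent} is an $(H,H/2)$-crossing. Write $\G_H=\G(H,H/2)$. If we divide space by $H$ and time by $H^2$, then given $\G_H$ the paths on the $H$-descents are independent with law $P$.

A \emph{step} $(H,K,f)$ consists of $H\ge2$, an integer $K\ge1$, a bounded $\G_H$-measurable density $f$, and a $\G_H$-measurable rule which marks $K$ of the $H$-descents when $f>0$. A step is a \emph{block} if $K\le H$ and, $fP$-almost surely, the measure with mass $1/H$ at the starting time of each marked descent is admissible. Let $\omega_1,\dots,\omega_K$ be the rescaled paths on the marked descents. \emph{Grafting} densities $f_1,\dots,f_K$ onto the step produces the density
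$$F(\omega)=f(\omega)\prod_{l=1}^Kf_l(\omega_l).$$

\begin{lemma}\label{graft}
{\rm(i)} $E[F\mid\F_N]$ depends on each $f_l$ only through $E[f_l\mid\F_{N/H}]$, and
$$\Psi_F(N)\le\Psi_f(N)+\sum_{l=1}^K\Psi_{f_l}(N/H).$$
{\rm(ii)} Suppose the step is a block and each $\omega_l$ has an admissible measure $\mu_l$ of mass at most one. Transport $\mu_l/H$ to the $l$th marked descent. Then the sum $\mu$ of these measures is admissible for $\omega$ and has mass at most one.
\end{lemma}

\begin{proof}
The $\sigma$-field generated by $\G_H$ and the itineraries of all rescaled $H$-descents on finite subsets of $[\frac12,N/H]$ contains $\F_N$. The conditional expectation of $F$ given this $\sigma$-field is $f\prod_lE[f_l\mid\F_{N/H}](\omega_l)$, which implies (i).

In (ii), condition \eqref{adm} follows by scaling if $J$ meets at most one marked descent. Otherwise extend $J$, if necessary, to the start of the first marked descent it meets. This does not change $\min_J\omega$, because $J$ contains the end of that descent. Now $\mu(J)$ is at most $1/H$ times the number of marked starting times in $J$, so \eqref{adm} follows from the definition of a block.
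\end{proof}

A \emph{plan} is a deterministic rooted ordered tree in which each vertex $\pi$, called a \emph{particle}, carries a step $(H_\pi,K_\pi,f_\pi)$ and has $K_\pi$ children. The root has generation $0$ and \emph{height} $1$. The children of a particle $\pi$ of height $h_\pi$ have height $h_\pi H_\pi$. Grafting recursively the steps of generations $0,\dots,j-1$ gives a density $F_j$, with $F_0=1$. Under $F_jP$, each particle of generation at most $j$ corresponds to a time interval on which $\omega$ runs from $h_\pi$ to $h_\pi/2$.

By Lemma~\ref{graft}(i), $M_N=E[F_j\mid\F_N]$ is the same for all $j$ with $2^j\ge2N$, and depends only on the steps of particles of height less than $2N$. Thus $(M_N)$ is a martingale, and
\begin{equation}\label{plancost}
\log\|M_N\|_\infty\le\sup_j\Psi_{F_j}(N)\le\Psi(N):=\sum_\pi\Psi_{f_\pi}(N/h_\pi).
\end{equation}
We call $\Psi$ the cost of the plan. If all steps are blocks, then Lemma~\ref{graft}(ii) shows by induction that, $F_jP$-almost surely, the measure with mass $1/h_\pi$ at the starting time of each particle $\pi$ of generation $j$ is admissible. It is carried by $\{\omega\ge2^j\}$, and its total mass $u_j$ is deterministic and nonincreasing in $j$. We call $\lim_ju_j$ the \emph{mass} of the plan.

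In the \emph{elementary step} with parameters $H\in[2,4]$ and $K$, we condition on having at least $K$ descents and mark the first $K$. From any level in $[1,H]$ the path hits $H$ before $\frac12$ with probability at least $\frac17$, so the density of this step is at most $7^K$.

\begin{lemma}\label{bounds}
We have $(e\log2)^{-1}\le\kappa\le8\log3$.
\end{lemma}

\begin{proof}
The upper bound uses binary nesting, as in Zhao and Zhao (2026). The elementary step with $H=K=2$ is a block, and its density is at most $9$. Give this block to every particle. Then $u_j=1$, the density $F_j$ is $\F_{2^j}$-measurable, and
$$\Psi(N)\le\log9\sum_{i\ge0\colon 2^i<2N}2^i\le8N\log3.$$
Hence $8\log3$ is feasible.

For the lower bound we adapt the splitting argument of de Bruijn and Erd\H{o}s (1949). Let $c$ be feasible, $\alpha>\log2$ and $n$ large. Take $f$ as in the definition of feasibility, with $H\ge2e\alpha n$. Let $d_1\le d_2\le\cdots$ be the minima of the excursions of $\omega$ below $H$ between its first and last visit to $H$. Removing the $n-1$ deepest excursions from this time span leaves $n$ compact intervals which cover $\{\omega\ge H\}$. Almost surely, the minima of $\omega$ on them are $n$ different terms of the sequence $d_n,d_{n+1},\dots$. Admissibility gives
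$$1\le\sum_{i=n}^{2n-1}\frac1{d_i}\qquad fP\text{-almost surely}.$$
So $d_i\le\alpha i$ for some $i\in[n,2n)$, and then $\omega$ travels at least $i$ times from $\alpha i$ to $e\alpha i$. For each $i$ the latter event lies in $\F_{e\alpha i}$ and has $P$-probability at most $e^{-i}$. Hence $1\le\sum_{i\ge n}\exp\{ce\alpha i+C-i\}$ for all large $n$, which forces $ce\alpha\ge1$.
\end{proof}

The next lemma turns a nearly optimal density into a block. The block loses little mass, and its cost is nearly optimal up to a fixed fraction of its final level.

\begin{lemma}\label{block}
For each $\eps\in(0,\frac12)$ there is $A\ge2$ such that, for arbitrarily large $H$, there is a block $(H,K,f)$ with $K\ge(1-\eps)H$, with $\log\|f\|_\infty\le AH$, and with
$$\Psi_f(N)\le(\kappa+\eps)N+A\qquad\text{for }N\le H/A.$$
\end{lemma}

\begin{proof}
Since $\kappa+\eps$ is feasible, for arbitrarily large $h$ there is an $\F_h$-measurable density $g$ with $\Psi_g(N)\le(\kappa+\eps)N+C$, under which $\{\omega\ge h\}$ carries an admissible probability measure $\mu$. Put
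$$\delta=\eps/3,\qquad h'=(1-\delta)h,\qquad H=h/\delta,\qquad K=\lfloor(1-\delta)^2H\rfloor.$$
Then $K\ge(1-\eps)H$ for large $h$. Let $S_1,\dots,S_Z$ be the $(h,h')$-crossings. For $i\le j$ let $d_{ij}$ be the minimum of $\omega$ on the convex hull of $S_i\cup S_j$, so that $d_{ij}\le d_{ii}=h'$. These numbers are measurable with respect to $\G=\G(h,h')$, and $\G\subset\G_H$.

Define nonnegative integers $s_i$ by $s_1+\dots+s_i=\lfloor K\mu(S_1\cup\dots\cup S_i)\rfloor$. By admissibility, $s_i+\dots+s_j\le K/d_{ij}+1\le(K+h')/d_{ij}$. Therefore
\begin{equation}\label{integers}
s_1+\dots+s_Z=K,\qquad s_i+\dots+s_j\le(1-\delta)H/d_{ij}\quad\text{for all }i\le j.
\end{equation}
The existence of nonnegative integers satisfying \eqref{integers} is an event in $\G$. It thus also has probability one under $g'P$, where $g'=E[g\mid\G]$. From now on let $(s_i)$ be the lexicographically first solution, which is $\G$-measurable.

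Let $G$ be the event that each $S_i$ contains at least $s_i$ of the $(H,h)$-crossings. Then $P(G\mid\G)=p^K$, where $p=(h-h')/(H-h')\ge\delta^2$. Put $f=g'p^{-K}\one_G$. In each $S_i$, mark the $H$-descents which start at the same times as the first $s_i$ of the $(H,h)$-crossings. As $h<H/2$, both $f$ and the marking are $\G_H$-measurable.

An interval $J$ containing a single marked starting time has $\min_J\omega\le H$. Suppose $J$ contains several, the first in $S_i$ and the last in $S_j$. If $i=j$, then $\min_J\omega\le h=d_{ii}/(1-\delta)$. If $i<j$, then $\min_J\omega\le d_{ij}$. In both cases \eqref{integers} gives \eqref{adm}, so we have a block.

Finally, $E[f\mid\G]=g'$ and $\F_{h'}\subset\G$, so $\Psi_f(N)=\Psi_g(N)$ for $N\le h'=\delta(1-\delta)H$. Moreover $\log\|f\|_\infty\le(\kappa+\eps)h+C+2H\log(1/\delta)$. A sufficiently large $A$ has all the required properties.
\end{proof}

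\begin{lemma}\label{optimal}
There is a plan consisting of blocks, with mass $u>0$, whose cost satisfies
$$\Psi^*(N)\le\kappa uN+o(N)\qquad\text{as }N\to\infty.$$
\end{lemma}

\begin{proof}
Let $\eta_j=2^{-j-2}$, and let $A_j$ be the constant of Lemma~\ref{block} for $\eps=\eta_j$. We number the particles $1,2,\dots$ generation by generation, and choose their blocks in this order. Suppose particle $i$ has generation $j=j(i)$ and height $h_i$. Give it a block from Lemma~\ref{block} with $\eps=\eta_j$ and with $H=H_i$ so large that
$$N_i:=h_iH_i/A_j\ge2N_{i-1}\qquad\text{and}\qquad H_i\ge(j+1)A_{j+1}(A_{j+1}+A_{j+2}),$$
where $N_0=1$. The mass of this plan is $u\ge\prod_j(1-\eta_j)>0$. A particle of generation $j\ge1$ has height at least $jA_j(A_j+A_{j+1})$, so
\begin{equation}\label{overhead}
(A_{j(i)}+A_{j(i)+1})H_i\le N_i/j(i)\qquad\text{for }i\ge2.
\end{equation}

Let $N_i<N\le N_{i+1}$ with $i\ge1$. Call the particles $1,\dots,i$ \emph{old}, and call a particle \emph{current} if it is not old but its parent is. Any other particle has a parent $l>i$. Its height is $h_lH_l\ge2N_l\ge2N$, so it contributes nothing to \eqref{plancost}. An old particle $l$ contributes at most $A_{j(l)}H_l$. A current particle $l$ has $N\le N_l$, and so contributes at most $(\kappa+\eta_{j(i)})N/h_l+A_{j(l)}$. We charge the term $A_{j(l)}$ to its parent, recalling that a block has at most $H$ children.

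The current particles arise from generation $j(i)$ by replacing some particles by their children. Their reciprocal heights therefore sum to at most $u_{j(i)}$. Altogether
$$\Psi^*(N)\le(\kappa+\eta_{j(i)})\,u_{j(i)}\,N+\sum_{l\le i}(A_{j(l)}+A_{j(l)+1})H_l.$$
The first term is $\kappa uN+o(N)$. By \eqref{overhead} and the geometric growth of $(N_l)$, the sum is $o(N_i)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
We attach copies of the plan of Lemma~\ref{optimal} to a single line of particles. By that lemma there is a nonincreasing function $\gamma\colon[\frac18,\infty)\to[0,\infty)$, tending to zero, with
$$\log7+\Psi^*(y)\le\kappa uy\,(1+\gamma(y)).$$
Let $a_i=1/(i(i+1))$. Put $y_0=1$ and choose $y_i\ge\max\{2y_{i-1},8e^{i+1}\}$ inductively so that
$$\gamma\big(y_i/(8y_{i-1})\big)\le a_i\qquad\text{and}\qquad K_i:=2a_iy_i/(\kappa u)\text{ is an integer}.$$
Since $\sum_ia_i=1$ and $a_i\le\sum_{l>i}a_l$, the greedy algorithm writes each $\theta\in[0,1]$ as $\sum_i\xi_ia_i$ with $\xi_i\in\{0,1\}$.

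Fix a sequence of heights which starts at $1$, has consecutive ratios in $[2,4]$, and contains every $y_i$. The plan for $\theta$ has a \emph{spine} of particles with these heights. Each carries an elementary step, and its first child is the next particle of the spine. If that child has height $y_i$, it has $\xi_iK_i$ siblings, each of which is the root of a copy of the plan of Lemma~\ref{optimal}. Otherwise it has no siblings. Let $(M_N^\theta)$ be the martingale of this plan.

For $N\ge1$ let $i=i(N)$ be the largest index with $y_i<8N$. If $i\ge1$, then $i+1\le\log N$. The digits $\xi_l$ with $l>i$ affect only particles of height at least $y_l/4\ge2N$. So $M_N^\theta$ depends only on $\xi_1,\dots,\xi_i$, and $2^i\le N$ gives (b).

The spine has $O(\log N)$ particles of height less than $2N$. By \eqref{plancost}, for large $N$,
\begin{align*}
\log\|M^\theta_N\|_\infty&\le C\log N+\sum_{l=1}^i\xi_lK_l\big(\log7+\Psi^*(N/y_l)\big)\\
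&\le C\log N+2N\sum_{l=1}^i\xi_la_l\big(1+\gamma(N/y_l)\big)\\
&\le C\log N+2N\min\Big\{\theta,\,1-\frac1{i+1}\Big\}+\frac{CN}{i^2}.
\end{align*}
In the last line we used $\gamma(N/y_l)\le a_i$ for $l<i$, and $\gamma(N/y_i)\le\gamma(\frac18)$. Since $i\to\infty$ and $i+1\le\log N$, this gives (a).

For (c), choose $i$ such that
$$\sum_{l=1}^i\xi_lK_l\,\frac u{y_l}=\frac2\kappa\sum_{l=1}^i\xi_la_l\ge\lambda.$$
Put $n=y_i$ and $F=F_j$ with $j$ sufficiently large. Under $FP$, the roots of the copies at heights $y_1,\dots,y_i$ occupy disjoint time intervals. The interval of a root of height $y_l$ carries an admissible measure of mass at least $u/y_l$ on $\{\omega\ge N\}$. It ends at level $y_l/2<n$, so an interval $J$ with $\min_J\omega\ge n$ meets at most one of these intervals. The sum of the measures is therefore as required.
\end{proof}

\section{Proof of the upper bound}

We use the max-flow min-cut theorem in the following form; see the appendix on trees in M\"orters and Peres (2010).

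\begin{lemma}\label{flow}
Consider a finite rooted forest with nonnegative capacities on its vertices and a distinguished set of leaves. Let $\chi$ be the least total capacity of a set of vertices containing an ancestor of every distinguished leaf. Then there is a measure of mass $\chi$ on the distinguished leaves such that the mass of the descendants of each vertex is at most its capacity.
\end{lemma}

Fix $b>0$ and put $\lambda=2b$. Fix also an integer $L$, a generation $j\ge k_0$ with $\lambda n_{j-1}>1$, and a tree $\tr^*$ with $j$ generations. For $k\ge j$ let $\mathcal A_k$ be the finite set of $L$-tame trees with $k$ generations which extend $\tr^*$ and satisfy
\begin{equation}\label{large}
\Gamma_{j,k}\ge\lambda\,n_{j+1}/n_{j-1}.
\end{equation}
The \emph{initial parts} of $\tr\in\mathcal A_k$ are the trees $\tr_j,\dots,\tr_k$. A \emph{cover} of $\mathcal A_k$ is a set of such initial parts which includes one for each member of $\mathcal A_k$. We write $|\tr|$ for the number of generations of $\tr$.

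\begin{lemma}\label{cover}
Let $0<c<\kappa\lambda$ and $\eps>0$. For some $k$ there is a cover $\mathcal C$ of $\mathcal A_k$ with
$$\sum_{\tr\in\mathcal C}e^{cn_{|\tr|}}\,P(T_{|\tr|}=\tr)\le\eps.$$
\end{lemma}

\begin{proof}
Suppose not, and let $k\ge j$. The initial parts of members of $\mathcal A_k$, ordered by extension, form a finite tree with root $\tr^*$. Lemma~\ref{flow} gives a probability measure $Q$ on $\mathcal A_k$ with
\begin{equation}\label{frostman}
Q(T_l=\tr)\le\eps^{-1}e^{cn_l}P(T_l=\tr)\qquad\text{for all $\tr$ and }j\le l\le k.
\end{equation}
Let $g$ be the density of $Q$ with respect to the law of $T_k$ under $P(\,\cdot\mid T_j=\tr^*)$. It is a function of the forest formed by generations $j,\dots,k$, which has $Z=Z_j(\tr^*)\ge1$ roots.

For the rest of this proof, an $l$-crossing means a $(\lambda n_l,\lambda n_{l-1})$-crossing of $\omega$. Let $G$ be the event that there are exactly $Z$ crossings of generation $j$, and that $\omega$ visits level $1$ between any two of them. This event has positive probability, does not depend on $k$, and lies in $\G(\lambda n_j,\lambda n_{j-1})$. Multiplying all levels by $\lambda$ does not change the numbers $p_l$. So, given $G$, the crossings of generations $j,\dots,k$ form a forest with the same law as the forest under $P(\,\cdot\mid T_j=\tr^*)$. Evaluating $g$ on this forest, we obtain a density
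$$f=g\one_G/P(G),$$
which is $\F_H$-measurable for $H=\lambda n_k$.

Given $N$, let $l\ge j$ be minimal with $\lambda n_{l-1}\ge N$. If $l\le k$, conditioning on $\G(\lambda n_l,\lambda n_{l-1})\supset\F_N$ and using \eqref{frostman} gives
$$\Psi_f(N)\le cn_l-\log(\eps P(G)).$$
If $l>k$, the same bound follows from \eqref{frostman} for generation $k$. Now $n_l\sim N/\lambda$ as $N\to\infty$. So for any $c'\in(c/\lambda,\kappa)$ we have $\Psi_f(N)\le c'N+C$ for all $N$, with $C$ independent of $k$.

Under $fP$ the forest satisfies \eqref{large}. Apply Lemma~\ref{flow} to it and normalise. We get a probability measure $\mu$ on the starting times of the $k$-crossings which, for $j\le l\le k$, gives each $l$-crossing mass at most
$$\frac{n_{j-1}}{\lambda\,n_{j+1}\,n_{l-1}}\le\frac1{\lambda n_{l+1}}.$$
To see that $\mu$ is admissible, let $\mu(J)>0$. If $J$ meets two $j$-crossings, then $\min_J\omega\le1$. If it meets only one and $\min_J\omega<\lambda n_{j+1}$, we use the bound for generation $j$. In the remaining case $\lambda n_l\le\min_J\omega<\lambda n_{l+1}$ for some $j<l\le k$, and $J$ lies in an $l$-crossing. In each case \eqref{adm} holds.

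As $k$ was arbitrary, $c'$ is feasible. This contradicts $c'<\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
For $k\ge k_0$ let $\rho_k$ be the power of two in $(\frac12k^{-10}r_k,\,k^{-10}r_k]$. Let $U$ be the half-open square of side $\rho_{k_0}$ centred at the origin. For each $k$ partition it into squares of side $\rho_k$; there are at most $\rho_k^{-2}$ of them. The centres of the squares containing a point $x\in U$ form a chain with limit $x$. Call its tree $T(x)$, and note that $T_k(x)$ is constant on each square of side $\rho_k$.

Since $\sum_k\rho_k^{-2}e^{-k^3}<\infty$, Lemma~\ref{compare}(iii) and the Borel--Cantelli lemma show that almost surely all $T(x)$ are $L$-tame for some random $L$. By Lemma~\ref{mass}, the set $\{x\in U\colon m(x,[0,\tau])>b\}$ is then contained in the countable union, over $L$, $j$ and $\tr^*$, of the sets
$$Y=\{x\in U\colon T_k(x)\in\mathcal A_k\text{ for all }k\ge j\}.$$

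Let $0<c<2\kappa b$, and let $s\ge0$ satisfy $s>2-c$. Take $\mathcal C$ from Lemma~\ref{cover}. The set $Y$ is covered by the squares, of any side $\rho_l$, on which $T_l\in\mathcal C$. By Lemma~\ref{compare}(ii), the expected sum of the $s$th powers of their sides is at most
$$C_L\sum_{\tr\in\mathcal C}\rho_{|\tr|}^{s-2}\,P(T_{|\tr|}=\tr)\le C\sum_{\tr\in\mathcal C}e^{cn_{|\tr|}}\,P(T_{|\tr|}=\tr)\le C\eps,$$
where $C$ does not depend on $\eps$. If $b\le m_*$, it follows that $\dim Y\le2-2\kappa b$ almost surely. If $b>m_*$, we may take $c>2$ and $s=0$, and find that $Y$ is almost surely empty. The same conclusions hold for $\{x\in U\colon m(x,[0,\tau])>b\}$.

To remove the restrictions on space and time, choose $\rho>0$ with $\overline\ball(0,2\rho)\subset U$, and let $\sigma$ be the hitting time of $\partial\ball(0,\rho)$ by the unstopped motion. The Brownian motion $B'_t=B_{\sigma+t}-B_\sigma$ is independent of the event $\{\sigma<\tau\}$, which has positive probability. On this event, $B$ stays in $U$ from time $\sigma$ until $B'$ leaves $\ball(0,\rho)$. Our conclusions therefore hold almost surely for the set of all points to which $B'$, stopped on leaving $\ball(0,\rho)$, gives mass greater than $b$. By scaling they hold for every radius.

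If $m(x)>b$, then $x$ already has mass greater than $b$ at the exit time from some disc of integer radius. Hence almost surely, for all rational $b>0$, the set $\{m>b\}$ has dimension at most $2(1-b/m_*)$ if $b\le m_*$, and is empty if $b>m_*$. Monotonicity in $b$ completes the proof.
\end{proof}

\section{Outlook}

Theorem~\ref{main} reduces the mass spectrum to the single number $m_*$. We do not know whether this number has a closed form, and we do not expect either bound in \eqref{numbers} to be sharp. The binary plan makes all particles of a generation split at the same level, which seems wasteful. The opposite estimate charges only for the number of crossings and ignores the regularity with which they must be arranged.

Lemma~\ref{compare} and the second moment argument do not depend on which functional of the crossing tree is studied. They may therefore also be useful for the points at which the number of excursions to distance $\eps$ is asymptotic to $a\log(1/\eps)$. These points were introduced by Bass, Burdzy and Khoshnevisan (1994), and A\"id\'ekon, Hu and Shi (2020) left open the dimension of the set they form. Brownian scaling suggests that this dimension is again linear in $a$, but we do not prove this here.

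\end{document}
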